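\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\one{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\hh{\mathfrak{h}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A square-root law for the uniform convergence\\ of randomly penalized Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a strong random penalization makes Feynman--Kac semi-groups contract quickly, whatever the bottlenecks of the underlying process. Consider time-inhomogeneous chains with $N$ states, at most $\Delta$ transitions from each state, and Doeblin constants as small as $\exp(-(\log N)^p)$. Their worst-case forgetting time is $\exp((\log N)^{1/2+o(1)})$ if the entropy of the random weights is larger than $\log\Delta$, and lies between two powers of $N$ if it is smaller. The result applies to random walks on arbitrary graphs of bounded degree and to Gibbs samplers.
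\end{abstract}

\section{Introduction}

In~\cite{CV18}, Champagnat and Villemonais extended their criterion for convergence to quasi-stationarity~\cite{CV16} to penalized time-inhomogeneous Markov processes, and applied it in a quenched random environment. As in~\cite{DG01,DM04,BCG20}, the rate of contraction is given by a Doeblin-type constant. In a large state space this constant is usually tiny: for a random walk on a graph of bounded degree and diameter $D$, it only shows that the initial condition is forgotten after a time exponential in $D$. No bound valid for all penalizations can do better, because the walk itself may be that slow. It remains to understand how fast the semi-group contracts in a \emph{typical} environment.

We answer this question, in the worst case over the underlying chain, for environments that are i.i.d.\ in space and time. Above an explicit disorder strength, the time $e^{CD}$ drops to $\exp(C\sqrt D\log^2D)$ on every graph. More generally, a sparse chain with $N$ states forgets its initial condition in time $\exp((\log N)^{1/2+o(1)})$ under a very weak mixing condition. No reversibility, homogeneity or geometric property is needed. Both the exponent $1/2$ and the threshold on the disorder are optimal.

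The qualitative contraction of products of random positive matrices is classical~\cite{Hen97}, and the complete graph is studied in~\cite{CMR19}. Gaps between Lyapunov exponents that are uniform over a deterministic sequence of matrices were obtained in~\cite{AFGQ,BDQ}, for additive noise on all the entries. The dependence on the dimension is made explicit in~\cite{Dro26}, where a Gaussian perturbation of an $N\times N$ matrix gives gaps on the scale $1/N$. In our setting the noise is diagonal, so it creates no new transition, and the rate is $N^{-o(1)}$. The penalized process is a directed polymer~\cite{Com17}, and our threshold is the critical point of polymers on trees~\cite{KP76,DS88}. On $\mathbb Z^d$, two polymers in the same strongly disordered environment are known to overlap with positive probability~\cite{Cha19,BC20,LSWZ}. This also happens on trees, where the initial condition is not forgotten. What we need, and prove, is that they meet with probability close to one within a subpolynomial time.

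Section~\ref{sec:main} contains the model, the main result (Theorem~\ref{thm:main}) and the resulting phase transition (Theorem~\ref{thm:phase}). Section~\ref{sec:Q} gives the consequences for the expected penalization and the $Q$-process. Applications are in Section~\ref{sec:appl}, and the examples showing optimality are in Section~\ref{sec:opt}. The remaining proofs are given in Sections~\ref{sec:pf-main} to~\ref{sec:pf-cor}.

\section{Main result}
\label{sec:main}

Let $(X_t)_{t\ge0}$ be a discrete-time Markov chain with transition matrices $(P_t)_{t\ge1}$ on a set $E$ with at most $N$ elements, where $N\ge3$. We write $\E_{s,\mu}$ for the expectation when $X_s$ has law $\mu$. Let $g_t:E\to[0,\infty)$ be deterministic, and set
\[
Q_t(x,y)=P_t(x,y)g_t(y),\qquad Q_{s,t}=Q_{s+1}\cdots Q_t .
\]
We assume that no $Q_t$ has a zero row. The environment is a family $(\omega(t,x))_{t\ge1,\,x\in E}$ of independent copies of a real random variable $\omega$. Probability and expectation for the environment are denoted by $\bP$ and $\bE$. The penalization is
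\[
Z_{s,t}=\prod_{u=s+1}^t g_u(X_u)\,e^{\omega(u,X_u)}.
\]
Following~\cite{CV18}, we define for $s\le t\le T$
\[
\Phi_{s,t}(\mu)(y)=\frac{\E_{s,\mu}(\one_{X_t=y}Z_{s,t})}{\E_{s,\mu}(Z_{s,t})},
\qquad
K^T_{s,t}(x,y)=\frac{\E_{s,x}(\one_{X_t=y}Z_{s,T})}{\E_{s,x}(Z_{s,T})}.
\]
These are quenched quantities: they are functions of the environment.

Let $\vartheta(K)=\frac12\max_{x,y}\|K(x,\cdot)-K(y,\cdot)\|_1$ be the Dobrushin coefficient of a stochastic matrix $K$. Since $\Phi_{s,t}(\mu)$ is a mixture of the rows of $K^t_{s,t}$, all probability measures $\mu_1,\mu_2$ satisfy
\begin{equation}\label{eq:contr}
\|\mu_1K^T_{s,t}-\mu_2K^T_{s,t}\|_1\le\vartheta(K^T_{s,t})\|\mu_1-\mu_2\|_1,
\qquad
\|\Phi_{s,t}(\mu_1)-\Phi_{s,t}(\mu_2)\|_1\le2\vartheta(K^t_{s,t}).
\end{equation}
The \emph{forgetting time} $\tau$ is the smallest positive integer such that
\begin{equation}\label{eq:tau}
\bE\,\vartheta(K^T_{s,t})\le2^{-\lfloor(t-s)/\tau\rfloor},\qquad\forall\,0\le s\le t\le T.
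\end{equation}

We use three assumptions.
\begin{itemize}
\item[(E)] $\bE e^{\lambda\omega}<\infty$ for all $\lambda\in\mathbb R$, and the law of $\omega$ dominates a positive multiple of Lebesgue measure on some nonempty open interval.
\item[(S)] Each row of each $Q_t$ has at most $\Delta$ nonzero entries, where $\Delta\ge2$ is an integer.
\item[(M)] For some integer $m\ge1$ and some $H\ge0$, we have $Q_{t,t+m}(x,z)\le e^HQ_{t,t+m}(y,z)$ for all $t,x,y,z$.
\end{itemize}
Adding a constant to $\omega$ changes neither $\Phi$ nor $K$, so we assume that $\bE e^\omega=1$. We set
\[
\hh=\bE(\omega e^\omega),\qquad M=2+H+m\log N.
\]
For a Gaussian environment of variance $\beta^2$, one has $\hh=\beta^2/2$. Condition (M) is the usual mixing condition of Feynman--Kac theory~\cite{DM04}, and Doeblin's argument gives $\tau\le e^{CM}$.

\begin{thm}\label{thm:main}
Assume (E), (S), (M) and $\hh>\log\Delta$. There is a constant $C$, depending only on $\Delta$ and on the law of $\omega$, such that
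\[
\tau\le\exp\Big(C\sqrt{\log(NM)}\,(\log M)^2\Big).
\]
\end{thm}

A polynomial bound holds at any disorder strength and without (S).

\begin{prop}\label{prop:poly}
Assume (E) and (M). Then $\tau\le CN^4M^2$, where $C$ depends only on the law of $\omega$.
\end{prop}

To state optimality, fix $\Delta\ge2$, $p\ge4$ and a law satisfying (E). Let $\tau^*(N)$ be the supremum of $\tau$ over all models with at most $N$ states which satisfy (S), and (M) with $m,H\le(\log N)^p$.

\begin{thm}\label{thm:phase}
There are constants $c,C>0$ such that, for $N$ large enough,
\begin{align*}
\exp\Big(c\sqrt{\log N/\log\log N}\Big)\le\tau^*(N)&\le\exp\Big(C\sqrt{\log N}\,(\log\log N)^2\Big)&&\text{if }\hh>\log\Delta,\\
N^c\le\tau^*(N)&\le N^5&&\text{if }\hh<\log\Delta.
\end{align*}
\end{thm}

The upper bounds follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:poly}. The lower bounds are proved in Section~\ref{sec:opt}.

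\begin{rem}
Without the environment, the same supremum is at least $c\exp((\log N)^p)$, as a two-state chain with jump probability of order $e^{-H}$ shows. So any disorder satisfying (E) makes the worst case polynomial in $N$, and strong disorder makes it subpolynomial.
\end{rem}

We do not determine the power of $\log\log N$ in Theorem~\ref{thm:phase}. The critical case $\hh=\log\Delta$ and the case of discrete laws also remain open.

\section{Expected penalization and the process penalized forever}
\label{sec:Q}

The limiting objects constructed in~\cite[Section~3]{CV18} exist in our setting, and they are approached at the rate given by Theorem~\ref{thm:main}.

\begin{cor}\label{cor:Q}
Assume (E) and (M), and let $0<\gamma<(\log2)/\tau$. For almost every environment and all $s\ge0$, there is a function $\eta_s:E\to(0,\infty)$ such that, as $t\to\infty$,
\[
\sup_{\mu_1,\mu_2}\|\Phi_{s,t}(\mu_1)-\Phi_{s,t}(\mu_2)\|_1=O(e^{-\gamma t}),
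\qquad
\frac{\E_{s,x}(Z_{s,t})}{\E_{s,y}(Z_{s,t})}=\frac{\eta_s(x)}{\eta_s(y)}+O(e^{-\gamma t}).
\]
The limits $K^\infty_{s,t}=\lim_{T\to\infty}K^T_{s,t}$ exist and are the transition matrices of a Markov chain. Moreover, \eqref{eq:tau} also holds for $T=\infty$.
\end{cor}

\section{Random walks on graphs and Gibbs samplers}
\label{sec:appl}

In this section (E) is assumed and $p>0$ is fixed. The constants depend only on $p$, $\Delta$ and the law of $\omega$.

\begin{cor}
Let $E$ be a connected graph of diameter $D\ge2$ with degrees at most $\Delta-1$. Let $X$ move to a point chosen uniformly among its current position and the neighbors of that position, and assume that $|\log g_t|\le D^p$. If $\hh>\log\Delta$, then $\tau\le\exp(C\sqrt D\log^2D)$.
\end{cor}

\begin{proof}
We can take $N=\Delta^D$. All the entries of $Q_{t,t+D}$ lie between $\Delta^{-D}e^{-D^{p+1}}$ and $e^{D^{p+1}}$, so (M) holds with $M\le CD^{p+2}$.
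\end{proof}

For comparison, the unpenalized walk on a binary tree of diameter $D$ has a mixing time of order $2^{D/2}$.

\begin{cor}
Let $E=\{-1,1\}^n$ with $n\ge2$, let $g_t=1$, and let $V_t:E\to[-n^p,n^p]$ be arbitrary. At time $t$, resample spin number $t\bmod n$ from its conditional law under the Gibbs measure proportional to $e^{-V_t}$. If $\hh>\log2$, then $\tau\le\exp(C\sqrt n\log^2n)$.
\end{cor}

\begin{proof}
Here $\Delta=2$, and each value of the spin is chosen with probability at least $e^{-2n^p}/2$. So (M) holds with $m=n$ and $H=n(2n^p+\log2)$.
\end{proof}

This includes ferromagnets and spin glasses at low temperature, whose unpenalized dynamics may need a time exponential in $n$ to mix.

\section{Slowly forgetting chains}
\label{sec:opt}

We prove the lower bounds of Theorem~\ref{thm:phase}. In both examples one coordinate of the state, called the \emph{flag}, changes very rarely. We show that $\bE\,\vartheta(K^T_{0,T})>1/2$ for a large $T$, which implies $\tau>T$.

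\subsection{A hierarchical chain}

This example works for any law satisfying (E). It is modeled on the diamond lattices of Derrida and Griffiths~\cite{DG89}, with branching numbers chosen to keep the fluctuations of the free energy small.

\medskip\noindent\textit{Step 1: construction.}\\
Let $n$ be large, $h=\lceil5n\log n\rceil$, $d=nh+1$ and $E=\{0,1\}^d$. A state consists of a flag bit and of $n$ registers of $h$ bits. An \emph{instruction} takes two time steps. In the first one, a prescribed bit is either \emph{drawn} (replaced by a fair random bit) or \emph{erased} (set to $0$). In the second one, say at time $2i$, bit number $i\bmod d$ is kept with weight $1$ or flipped with weight $e^{-\kappa}$. The constant $\kappa>0$ is chosen in Step~3.

Let $\Pi_0$ be the empty program. For $1\le k\le n$, the program $\Pi_k$ draws $j_k\le h$ bits of register $k$ and erases its other bits, then runs $\Pi_{k-1}$ twice, and finally erases the $h$ bits of register $k$. The chain runs $\Pi_n$ repeatedly. One run lasts $T=4h(2^n-1)$ time steps.

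Condition (S) holds with $\Delta=2$. The matrix $Q_{t,t+2d}$ is a tensor product of $d$ matrices of size $2$. Each of them contains one flipping step, so its two rows agree up to a factor $e^\kappa$. Hence (M) holds with $m=2d$ and $H=d\kappa$.

Consider an occurrence of $\Pi_k$ started from a given state. Let $e^{\Lambda_k}$ be the total weight, environment included, of the paths through it without flips. All these paths end in the same state, and the law of $\Lambda_k$ depends neither on the occurrence nor on the starting state. We have $\Lambda_0=0$ and
\[
e^{\Lambda_k}=2^{-j_k}\sum_{z\in\{0,1\}^{j_k}}e^{B_z+S_z}.
\]
Here the $S_z$ are i.i.d., each being the sum of two independent copies of $\Lambda_{k-1}$. Each $B_z$ is a sum of $4h$ environment variables, and the family $(B_z)$ is independent of $(S_z)$. With $B^*=\max_z|B_z|$, it follows that
\begin{equation}\label{eq:rec}
\max_zS_z-B^*-h\le\Lambda_k\le\max_zS_z+B^*,\qquad \bE e^{B^*/h}\le2(\bE e^{|\omega|})^4.
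\end{equation}

\medskip\noindent\textit{Step 2: choice of the branching numbers.}\\
Let $\lambda_k=(1-1/n)^{2k}/h$, so that $\lambda_k\ge1/(16h)$. We construct $j_k$ and real numbers $a_k$, with $a_0=0$, such that
\begin{equation}\label{eq:ind}
\bP(\Lambda_k\ge a_k)\ge0.99,\qquad \bE e^{\lambda_k(\Lambda_k-a_k)}\le C_*n,\qquad|a_k-2a_{k-1}|\le Ch^2.
\end{equation}
Assume the first two properties at level $k-1$. Set $\lambda=(1-1/n)\lambda_{k-1}$ and $\bar S_z=S_z-2a_{k-1}$. Let $x\in\mathbb R$ maximize $e^{\lambda x}\bP(\bar S_z\ge x)$, and put $q=\bP(\bar S_z\ge x)$. Comparing with $x=0$ and using Markov's inequality, we get
\[
\tfrac12\le e^{\lambda x}q\le(C_*n)^2e^{-\lambda_{k-1}x/n}.
\]
For large $n$, this gives $|x|\le Ch^2$ and $q\ge e^{-3n\log n}$. We can therefore choose $j_k\le h$ with $6\le2^{j_k}q<12$. Then $\bP(\max_z\bar S_z<x)\le e^{-6}$. By the choice of $x$, we also have $\bP(\max_z\bar S_z\ge x+y)\le12e^{-\lambda y}$ for $y\ge0$, whence
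\[
\bE\exp\big(\lambda_k(\max_z\bar S_z-x)\big)\le12n.
\]
Choose a constant $C'$ such that $\bP(B^*+h>C'h)\le1/200$, and set $a_k=2a_{k-1}+x-C'h$. By~\eqref{eq:rec}, we obtain~\eqref{eq:ind} with $C_*=24e^{C'}(\bE e^{|\omega|})^4$, which does not depend on $k$ or $n$.

\medskip\noindent\textit{Step 3: paths with flips are negligible.}\\
By~\eqref{eq:ind} and a union bound, the following event has probability $1-o(1)$: $|\omega(t,x)|\le Cd$ for all $t\le T$ and $x\in E$, and $\Lambda_k\le a_k+Chd$ for all $k$, all occurrences of $\Pi_k$ up to time $T$ and all starting states. We work on this event.

Let $A(t)$ be the sum of $a_k-2a_{k-1}$ over all occurrences of the programs $\Pi_k$, $k\ge1$, completed by time $t$. An occurrence of $\Pi_k$ and those nested in it contribute $a_k$ in total. In particular $A(T)=a_n$.

An interval $(s,t]\subset(0,T]$ meets at most $2n$ occurrences that it does not contain. It thus splits into at most $4n$ complete occurrences and at most $8nh$ other time steps. Consequently, the paths without flips on $(s,t]$ from any given state have total weight at most $e^{A(t)-A(s)+\Theta}$, where $\Theta=Cd^2$. Increasing $C$, we may assume that $T\le e^\Theta$ and that a flip at time $t$ has weight at most $e^{A(t)-A(t-1)+\Theta-\kappa}$.

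Take $\kappa=5\Theta$. From any initial state, the paths with at least one flip have total weight at most
\[
\sum_{i\ge1}T^ie^{a_n+(2i+1)\Theta-i\kappa}=o(e^{a_n}).
\]
The paths without flips have weight at least $e^{a_n}$ with probability at least $0.99$. Using two initial states with different flags, we get $\bE\,\vartheta(K^T_{0,T})\ge0.98-o(1)$, so $\tau>2^n$. Since $m=2d$ and $H=O(d^3)$, taking the largest $n$ with $2^d\le N$ proves the first lower bound.

\subsection{A chain in weak disorder}

Assume $\hh<\log\Delta$. Then $w:=\bE e^{(1+\alpha)\omega}<\Delta^\alpha$ for some $\alpha\in(0,1)$. Let $E=\{1,\dots,\Delta\}^{\{0,\dots,d\}}$ and $g_t=1$, and update coordinate $t\bmod(d+1)$ at time $t$. The coordinates $1,\dots,d$ are redrawn uniformly. Coordinate $0$ is the flag, and it is redrawn uniformly only with probability $\Delta^{-d}$. Conditions (S) and (M) hold with $m=d+1$ and $H=(d+1)\log\Delta$. Let $T=\lfloor\Delta^{\alpha d/2}\rfloor$.

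First freeze the flag and let the other coordinates be uniform at time $0$, regarding them as drawn at times $-d,\dots,-1$. Let $W$ be the expectation of $Z_{0,T}$ for this chain, so that $\bE W=1$. For $A\subset\{1,\dots,T\}$, let $\pi(A)$ be the probability that the chain meets a given admissible path exactly at the times of $A$. By symmetry, it does not depend on the path.

We use the standard size-biasing argument (see~\cite{Com17}). Expand one factor $W$ in $W^{1+\alpha}$ as a sum over paths. Apply Jensen's inequality to the weights off the path, and then the subadditivity of $x\mapsto x^\alpha$. This gives
\[
\bE W^{1+\alpha}\le\sum_A\pi(A)^\alpha w^{|A|}.
\]
A maximal interval $\{t,\dots,t+k-1\}$ of $A$ requires all the draws at times $t-d,\dots,t+k-1$ to agree. There are at least $kd/(d+1)+d-2$ such draws, and when $\pi(A)>0$ distinct maximal intervals use disjoint sets of draws. For large $d$, therefore,
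\[
\bE W^{1+\alpha}\le\sum_{j\ge0}\Big(T\Delta^{-\alpha(d-2)}\sum_{k\ge1}w^k\Delta^{-\alpha kd/(d+1)}\Big)^j=1+o(1).
\]
By strict convexity, $W\to1$ in probability.

Now return to the original chain. The paths on which the flag is never redrawn have weight $(1-o(1))W$, and the others have expected weight at most $T\Delta^{-d}=o(1)$. By~\eqref{eq:contr}, $\bE\,\vartheta(K^T_{0,T})\to1$. Taking the largest $d$ with $\Delta^{d+1}\le N$ proves the second lower bound.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:pf-main}

We introduce a quantity $\Gamma(a)$ which measures how much the penalized path remembers after a time $a$. Suppose that $\Gamma$ hardly decreases between two scales. Then we can raise the environment along the path in one time window, and lower it in a later one, at almost no cost. This forces the environment at that scale to carry much information about an earlier position of the path. Since the total information is at most $\log N$, it will follow that $\Gamma$ is halved within about $\sqrt{\log N}$ scales.

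Integration by parts with replicas comes from spin glass theory~\cite{GG98}, and was used along polymer paths in~\cite{Cha19}. Finding a good scale through entropy increments is a classical device, see for example~\cite{BDKY}. The idea of Lemma~\ref{lem:loc}, that a path with small overlap sees size-biased weights, also appears in~\cite{LSWZ}.

All constants $c,C,C_0,\dots$ in this section depend only on $\Delta$ and on the law of $\omega$.

\subsection{Reduction to one block and notation}
\label{sec:red}

Let $Q_t^\omega(x,y)=Q_t(x,y)e^{\omega(t,y)}$ and $H_t=H+2\sum_{u=t+1}^{t+m}\max_x|\omega(u,x)|$. By (M) and (E),
\begin{equation}\label{eq:Ht}
Q^\omega_{t,t+m}(x,z)\le e^{H_t}Q^\omega_{t,t+m}(y,z),\qquad\bE H_t\le CM.
\end{equation}
Fix $T\ge m$ and a deterministic $\psi:E\to(0,\infty)$. Let $\mu_x$ be the probability on paths started from $x$ at time $0$ which is proportional to $\psi(X_T)\prod_{t=1}^TQ_t^\omega(X_{t-1},X_t)$. It is the law of a Markov chain, whose transition matrices we denote by $K_{s,t}$. By~\eqref{eq:Ht},
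\begin{equation}\label{eq:dom}
\mu_x\le e^{2H_0}\mu_y\quad\text{on }\sigma(X_m,\dots,X_T).
\end{equation}

Suppose that $\bE\,\vartheta(K_{0,T})\le1-\gamma$ for all $\psi$ and all models with the given parameters. Then
\begin{equation}\label{eq:red}
\tau\le T\lceil1/\gamma\rceil.
\end{equation}
To see this, cut the time interval in~\eqref{eq:tau} into blocks of length $T$ and use the submultiplicativity of $\vartheta$. Given the environment after the first block, the matrix of this block is of the form $K_{0,T}$ for a shifted model, and the matrices of the later blocks are known. One concludes by induction on the number of blocks.

\medskip\noindent\textit{Marks.}
By (E), we can attach marks $b(t,x)\in\{0,1\}$ to the sites so that the pairs $(\omega(t,x),b(t,x))$ are i.i.d.\ and $\bP(b=1,\,\omega\in dw)=c\one_J(w)\,dw$ for a bounded open interval $J$. From now on the environment includes the marks. It generates a $\sigma$-field $\cF$, and its restriction to times at most $u$ generates $\cF_u$. Fix a smooth nonzero function $f:\mathbb R\to[0,1]$ with compact support in $J$, and set
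\[
f_t(x)=b(t,x)f(\omega(t,x)).
\]

\medskip\noindent\textit{Scales and replicas.}
Let $\eps\in(0,1/M]$ and an integer $j_*$ be given. They are chosen in Subsection~\ref{sec:concl}. Set
\[
L=\lceil\eps^{-2}\log N\rceil,\qquad a_j=L^{5j},\qquad S=a_{j_*+1},\qquad T=2S.
\]
Fix $x_0\in E$ and write $\pi_t=K_{0,t}(x_0,\cdot)$. Let $s$ be uniform on $\{1,\dots,S\}$ and independent of $\cF$. Given $s$ and $\cF$, we sample four paths:
\begin{itemize}
\item $X$ and $Y$ are independent with law $\mu_{x_0}$;
\item $X'$ and $X''$ agree with $X$ up to time $s$, and then move independently of each other and of $X,Y$, with the transitions $K$.
\end{itemize}
We keep the notation $\bP,\bE$ for the joint law. All paths equal $x_0$ at negative times, and $K_{t,v}=K_{0,v}$ for $t<0$. Define
\[
q(t,v)=\sum_yf_v(y)K_{t,v}(X_t,y)^2,\qquad\Gamma(a)=\bE\big[q(s-a,s)-q(0,s)\big].
\]
Given $\cF$, the process $t\mapsto K_{t,v}(X_t,y)$ is a martingale, so $q(\cdot,v)$ is a submartingale. Hence $\Gamma$ is nonincreasing, with values in $[0,1]$. We put
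\[
\varphi_j=\Gamma(a_j)-\Gamma(a_{j+1}).
\]

In the next two subsections $j\in\{0,\dots,j_*\}$ is fixed, $a=a_j$ and $r=aL^2$. For two random variables, we write
\[
A\approx A'\quad\text{if}\quad\bE|A-A'|\le C(\varphi_j+\eps).
\]
Note that replacing $s$ by $s+i$ changes the mean of a $[0,1]$-valued function of $s$ by at most $i/S$. For $0\le i\le3aL^3$, this is at most $1/L\le\eps$.

\subsection{Overlaps at a given scale}

We first choose how far into the future the environment is observed.

\begin{lem}\label{lem:look}
There is a deterministic integer $\ell_j\in[2r,2rL]$ with the following property. Let $u_j=s+\ell_j$, $\cH=\sigma(s,X_s,\cF_{u_j})$ and $k_v=K_{s,v}(X_s,\cdot)$. Then
\[
\bE\big\|k_{s+i}-\bE(k_{s+i}\mid\cH)\big\|_1\le2\eps,\qquad1\le i\le2r.
\]
\end{lem}

\begin{proof}
For deterministic $t\le u$, let $\iota(t,u)=\mathrm I(X_t;\cF\mid\cF_u)$ be the conditional mutual information. It lies in $[0,\log N]$ and is nonincreasing in $u$. For $t\le v\le u$, the law of $X_t$ given $X_v$ and $\cF$ depends on the environment only through $\cF_v$. The chain rule therefore gives
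\[
\mathrm I(X_v;\cF\mid X_t,\cF_u)=\iota(v,u)-\iota(t,u).
\]
Let $\bar\iota(\ell)=\bE\,\iota(s,s+\ell)$. By telescoping, some $\ell_j\in\{2r,4r,\dots,2Lr\}$ satisfies $\bar\iota(\ell_j-2r)-\bar\iota(\ell_j)\le(\log N)/L$. Shifting $s$ by $i$, we obtain
\[
\bE\big[\iota(s+i,u_j)-\iota(s,u_j)\big]\le\bar\iota(\ell_j-i)-\bar\iota(\ell_j)+\frac{\log N}L\le2\eps^2.
\]
The left-hand side is the mean relative entropy of $k_{s+i}$ with respect to $\bE(k_{s+i}\mid\cH)$. Pinsker's inequality concludes the proof.
\end{proof}

We use the two time windows
\[
I_+=(s+r,s+2r],\qquad I_-=(u_j,u_j+r],
\]
both contained in $(s+r,s+3aL^3]$. For $I\in\{I_+,I_-\}$ and a path $\tilde X$, define the overlap with $X$ by
\[
R_I(\tilde X)=\frac1r\sum_{v\in I}f_v(X_v)\one_{\tilde X_v=X_v}.
\]
The subscript $I_\pm$ is abbreviated to $\pm$. We also define the events
\[
B_j=\{X_t\ne Y_t\text{ for all }t\in[s-a_jL^4,s]\},
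\]
which decrease with $j$.

\begin{lem}\label{lem:over}
For $I\in\{I_+,I_-\}$,
\begin{gather}
R_I(X'')\approx R_I(X'),\qquad R_I(Y)\approx\one_{B_j^c}R_I(X'),\label{eq:sync}\\
\bE|R_I(Y)-R_I(X')|\le C(\Gamma(a_j)+\eps),\label{eq:sync2}\\
\Gamma(a_{j+1})\le\bP(B_j)+2\eps.\label{eq:GB}
\end{gather}
\end{lem}

\begin{proof}
We compare all the overlaps with $\rho=\frac1r\sum_{v\in I}q(v-a,v)$.

\medskip\noindent\textit{Step 1: a one-sided bound.}\\
We claim that
\begin{equation}\label{eq:one}
\bE\big(R_I(\tilde X)-\rho\big)^+\le3\eps,\qquad\tilde X\in\{Y,X',X''\}.
\end{equation}
Work conditionally on $s$ and $\cF$, and let $(\cG_t)$ be the filtration of the pair $(X,\tilde X)$. Let $G_v$ be the event that the two paths meet during $[v-aL,v-a]$, and put
\[
\zeta_v=\one_{G_v}f_v(X_v)\one_{\tilde X_v=X_v}-q(v-a,v).
\]
On $G_v$, let $\sigma$ be the first meeting time in this interval. The first term of $\zeta_v$ then has conditional mean $q(\sigma,v)$ given $\cG_\sigma$. Optional stopping gives $\bE(\zeta_v\mid\cG_{v-aL})\le0$.

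The variables $\zeta_v-\bE(\zeta_v\mid\cG_{v-aL})$ have variance at most $1$, and they are orthogonal when their indices differ by at least $aL$. Hence $\bE(\frac1r\sum_{v\in I}\zeta_v)^+\le\sqrt{2/L}$.

It remains to count the meeting times $v$ for which $G_v$ fails. The distance between two of them cannot lie in $[a,aL]$. So there are at most $a$ of them among any $aL$ consecutive times, and they contribute at most $1/L$ to $R_I(\tilde X)$. This proves~\eqref{eq:one}.

\medskip\noindent\textit{Step 2: paths which have already met.}\\
Fix $v\in I$. On $B_j^c$, let $\sigma$ be the first meeting time of $X$ and $Y$ in $[s-aL^4,s]$. On $B_j$, let $\sigma=v-a$. This is a stopping time, and $\sigma\ge v-a_{j+1}$. Therefore
\begin{align*}
\bE\Big[\one_{B_j^c}\big(q(v-a,v)-f_v(X_v)\one_{Y_v=X_v}\big)\Big]
&=\bE\big[q(v-a,v)-q(\sigma,v)\big]\\
&\le\bE\big[q(v-a,v)-q(v-a_{j+1},v)\big]\le\varphi_j+\eps.
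\end{align*}
Averaging over $v$ gives
\begin{equation}\label{eq:mean}
\bE\big[\one_{B_j^c}(\rho-R_I(Y))\big]\le\varphi_j+\eps.
\end{equation}
Since $|x|=-x+2x^+$, \eqref{eq:one} and~\eqref{eq:mean} imply $\one_{B_j^c}R_I(Y)\approx\one_{B_j^c}\rho$. The same argument with $\sigma=s$ gives $R_I(X')\approx\rho\approx R_I(X'')$.

Moreover, $\bE[\rho-R_I(Y)]$ is within $\eps$ of $\Gamma(a)$. Together with~\eqref{eq:one} and $\varphi_j\le\Gamma(a)$, this yields~\eqref{eq:sync2}. Together with~\eqref{eq:mean}, it yields $\Gamma(a)-\eps\le\bP(B_j)+\varphi_j+\eps$, which is~\eqref{eq:GB}.

\medskip\noindent\textit{Step 3: paths which have not met.}\\
Fix $X$ and $Y$, which are independent of $s$. Suppose that $B_j$ holds and $R_I(Y)>0$. Then $s$ precedes by at most $3aL^3$ a meeting time which ends a stretch of more than $aL^4$ times without meetings. There are at most $2S/(aL^4)$ such meeting times in $[1,T]$. So this event has probability at most $6/L$. Hence $\one_{B_j}R_I(Y)\approx0$, and~\eqref{eq:sync} follows.
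\end{proof}

The next lemma is the only place where (S) and $\hh>\log\Delta$ are used.

\begin{lem}\label{lem:loc}
There is a constant $\delta\in(0,1)$ such that, for $I\in\{I_+,I_-\}$,
\[
\bP(R_I(X')<\delta)\le C(\varphi_j+\eps).
\]
\end{lem}

\begin{proof}
Let $\chi$ be the identity function truncated at a large level, and set
\[
\hat\chi=\bE(\chi(\omega)e^\omega),\qquad\lambda=\log\Delta+\log\bE e^{\chi(\omega)}.
\]
Since $\hh>\log\Delta$, we can fix the level so that $\kappa:=\hat\chi-\lambda>0$. Let $\bar\chi=\frac1r\sum_{t\in I}\chi(\omega(t,X_t))$. The restriction of $X$ to $I$ has at most $N\Delta^r$ possible values, so $\bE e^{r(\bar\chi-\lambda)}\le N$. By Jensen's inequality,
\begin{equation}\label{eq:count}
\bE(\bar\chi-\lambda)^+\le\frac{\log(1+N)}r\le C\eps.
\end{equation}

Fix $t\in I$, and condition on $s$, $X$, $X'$ and the environment outside the site $(t,X_t)$. Let $e_t=\one_{X'_t=X_t}$. Let $p_1$ and $p_2$ be the values of $\pi_t(X_t)$ and $K_{s,t}(X_s,X_t)$ when $\omega(t,X_t)$ is set to $0$. The conditional law $\nu$ of the pair $(\omega,b)$ at this site has a density, with respect to its original law, proportional to
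\[
\frac{e^{(1+e_t)\omega}}{d(\omega)},\qquad\text{where }d(\omega)=(1-p_1+p_1e^\omega)(1-p_2+p_2e^\omega).
\]
This expression lies between $e^{-2|\omega|}$ and $e^{2|\omega|}$. If $e_t=0$, then $\nu((\chi-\hat\chi)d)=0$, so $|\nu(\chi)-\hat\chi|\le C\nu(|d-1|)\le C(p_1+p_2)$. In all cases,
\[
|\nu(\chi)-\hat\chi|\le C(e_t+p_1+p_2).
\]
On the other hand, the conditional mean of $f_t(X_t)(e_t+\one_{Y_t=X_t}+\one_{X''_t=X_t})$ is at least $c(e_t+p_1+p_2)$, because $f$ has compact support.

Let $F=\min\{1,(2-R_I(X')/\delta)^+\}$. It changes by at most $1/(\delta r)$ when the environment is changed at one site. Multiplying the last two estimates by $F$ and averaging over $t$, we get
\[
\bE[F(\hat\chi-\bar\chi)]\le C_0\,\bE\big[F\big(R_I(X')+R_I(Y)+R_I(X'')\big)\big]+\frac C{\delta r},
\]
where $C_0$ does not depend on $\delta$. We have $R_I(X')\le2\delta$ when $F>0$. Using~\eqref{eq:sync} and~\eqref{eq:count}, we deduce that
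\[
\kappa\,\bE F\le6C_0\delta\,\bE F+C(\varphi_j+\eps)/\delta.
\]
The choice $\delta=\min\{1/2,\kappa/(12C_0)\}$ proves the lemma.
\end{proof}

\subsection{Shifting the environment along the path}

A \emph{test function} is a function $F$ of $s,X,X'$ and the environment, with $|F|\le1$, which is Lipschitz in the variables $\omega(t,x)$. Define
\[
D_IF=\frac1r\sum_{t\in I}f_t(X_t)\frac{\partial F}{\partial\omega(t,X_t)},
\qquad
O_I=R_I(Y)+R_I(X'')-2R_I(X').
\]
The following bound is linear in $\bE|O_+-\theta O_-|$. The Cauchy--Schwarz inequality would only give a square root, which would not be enough.

\begin{lem}\label{lem:ibp}
Let either $\theta=0$ or $\theta=R_+(X')/\max\{R_-(X'),\delta\}$. Every test function satisfies
\[
\big|\bE[D_+F-\theta D_-F]\big|\le2\,\bE|O_+-\theta O_-|+C\eps.
\]
\end{lem}

\begin{proof}
Fix $s$ and values of the paths $X,X'$. For $t>s$, the logarithmic derivative of their quenched probability with respect to $\omega(t,X_t)$ is
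\[
1-\pi_t(X_t)+\one_{X'_t=X_t}-K_{s,t}(X_s,X_t).
\]
Here $\pi_t(X_t)$ and $K_{s,t}(X_s,X_t)$ are the conditional probabilities that $Y_t=X_t$ and that $X''_t=X_t$. At a marked site, $\omega$ is uniform on $J$. An integration by parts thus gives
\[
\bE[D_IF]=\bE[F(U_I+O_I)],\qquad
U_I=R_I(X')-\frac1r\sum_{t\in I}b(t,X_t)(f+f')(\omega(t,X_t)).
\]
Put $U=U_+-\theta U_-$ and $O=O_+-\theta O_-$. We have $0\le\theta\le1/\delta$, and every partial derivative of $\theta$ and of $U$ is bounded by $C/r$. Apply the last identity to $F$ on $I_+$ and to $\theta F$ on $I_-$, and subtract:
\begin{equation}\label{eq:ibp}
\big|\bE[D_+F-\theta D_-F]-\bE[F(U+O)]\big|\le C/r.
\end{equation}
The test function $F_0=\tanh(\sqrt r\,U)$ satisfies $|D_\pm F_0|\le C/\sqrt r$ and $|U|\le UF_0+1/\sqrt r$. So~\eqref{eq:ibp} for $F_0$ gives $\bE|U|\le\bE|O|+C/\sqrt r$. Inserting this in~\eqref{eq:ibp} proves the lemma.
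\end{proof}

Given $s$, let $p_u(x)=\bE(\pi_s(x)\mid\cF_u)$ be the probability that $X_s=x$ knowing the environment up to time $u$. With the convention $u_{-1}=s$, the information gained at scale $j$ is
\[
W_j=\log p_{u_j}(X_s)-\log p_{u_{j-1}}(X_s).
\]
The next estimate is the key point of the proof.

\begin{lem}\label{lem:key}
For all $h\ge1$, we have $\bP(B_j,\ |W_j|\le h)\le C_1h(\varphi_j+\eps)$.
\end{lem}

\begin{proof}
\textit{Step 1: the two shifts compensate each other.}\\
Take the second choice of $\theta$ in Lemma~\ref{lem:ibp}. By~\eqref{eq:sync}, $O_\pm\approx-\one_{B_j}R_\pm(X')$. The variable $R_+(X')-\theta R_-(X')$ lies in $[0,1]$ and vanishes unless $R_-(X')<\delta$. Lemma~\ref{lem:loc} therefore gives $O_+-\theta O_-\approx0$.

Let $F=\tanh(W_j/h)$, which is a test function by the derivative formula of Step~2. It does not depend on the environment after time $u_j$, so $D_-F=0$. By Lemma~\ref{lem:ibp},
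\begin{equation}\label{eq:up}
\bE\big[\tanh'(W_j/h)\,D_+W_j\big]\le Ch(\varphi_j+\eps).
\end{equation}

\medskip\noindent\textit{Step 2: the first shift increases $W_j$.}\\
All partial derivatives of $\log\pi_s(x)$, hence of $\log p_u(x)$, are bounded by $1$. For $v>s$, we have more precisely
\[
\frac{\partial\pi_s(x)}{\partial\omega(v,y)}=\pi_s(x)\big(K_{s,v}(x,y)-\pi_v(y)\big).
\]
Since $I_+\subset(u_{j-1},u_j]$, Bayes' formula gives, in the notation of Lemma~\ref{lem:look},
\[
\frac{\partial W_j}{\partial\omega(v,y)}=\bE\big(k_v(y)-\pi_v(y)\mid\cH\big),\qquad v\in I_+.
\]
Given $\cH$, the law of $X_v$ is $\bar k_v=\bE(k_v\mid\cH)$. Hence
\[
\bE(D_+W_j\mid\cH)=\frac1r\sum_{v\in I_+}\sum_yf_v(y)\,\bE\big(\bar k_v(y)(k_v(y)-\pi_v(y))\mid\cH\big).
\]
The same expression with $k_v$ in place of $\bar k_v$ equals $\bE(R_+(X')-R_+(Y)\mid\cH)$. By Lemma~\ref{lem:look}, the two expressions differ by at most $2\eps$ in $L^1$.

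Now $W_j$ is $\cH$-measurable, and $R_+(X')-R_+(Y)\approx\one_{B_j}R_+(X')$ by~\eqref{eq:sync}. Also $0\le\tanh'\le1$, and $\tanh'\ge1/3$ on $[-1,1]$. Using Lemma~\ref{lem:loc}, we conclude that the left-hand side of~\eqref{eq:up} is at least
\[
\frac\delta3\,\bP(B_j,\ |W_j|\le h)-C(\varphi_j+\eps).\qedhere
\]
\end{proof}

\subsection{Conclusion}
\label{sec:concl}

\noindent\textit{Step 1: decay of $\Gamma$.}\\
Set
\[
n=\Big\lceil C_2\sqrt{\log(N/\eps)}\Big\rceil,\qquad h=4+\frac6n\log(N/\eps),\qquad k=\lceil\log_2(1/\eps)\rceil,\qquad j_*=kn,
\]
where the constant $C_2$ is large enough to ensure $4C_1h\le n$. Fix $i\in\{0,n,\dots,(k-1)n\}$. The sums below run over $i\le j<i+n$.

We have $\bE\exp(\sum W_j)\le\bE[1/p_{u_{i-1}}(X_s)]\le N$. By Bayes' formula, $\bE(e^{-W_j}\mid s,X_s,\cF_{u_{j-1}})=1$. Writing $W_j^-$ for the negative part, we deduce that
\[
\bE\exp\Big(\sum W_j^-\Big)\le\bE\prod(1+e^{-W_j})=2^n.
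\]
By Markov's inequality, with probability at least $1-2\eps$,
\[
\sum|W_j|=\sum W_j+2\sum W_j^-\le3\log(N/\eps)+2n=\frac{nh}2.
\]
On this event, $|W_j|\le h$ for at least $n/2$ indices. Since the events $B_j$ decrease, summing Lemma~\ref{lem:key} gives
\[
\frac n2\big(\bP(B_{i+n-1})-2\eps\big)\le C_1h\big(\Gamma(a_i)+n\eps\big)\le\frac n4\big(\Gamma(a_i)+n\eps\big).
\]
By~\eqref{eq:GB}, $\Gamma(a_{i+n})\le\frac12\Gamma(a_i)+(n/2+4)\eps$. We iterate $k$ times and use $\log N\le1/\eps$ to obtain
\begin{equation}\label{eq:small}
\Gamma(a_{j_*})\le(n+9)\eps\le C\sqrt\eps.
\end{equation}

\medskip\noindent\textit{Step 2: a typical path is very hard to avoid.}\\
We now work at the scale $j=j_*$. Let
\[
\alpha=\bP(Y_t\ne X_t\text{ for all }t\in I_+\mid\cF,s,X).
\]
For given $s$ and $X$, either $\alpha$ vanishes for every environment, or $\log\alpha$ is Lipschitz in $\omega$. In the second case $\partial\log\alpha/\partial\omega(t,X_t)=-\pi_t(X_t)$ for $t\in I_+$, because the paths counted in $\alpha$ avoid this site. Thus
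\[
D_+\log\alpha=-\bE(R_+(Y)\mid\cF,s,X).
\]
Let $A\ge1$ and $F=\tanh(A^{-1}\log\alpha)$, with $F=-1$ if $\alpha=0$. By Lemma~\ref{lem:over} and~\eqref{eq:small}, $\bE|O_+|\le C\sqrt\eps$. Lemma~\ref{lem:ibp} with $\theta=0$ then gives
\[
\bE\big[\one_{\alpha\ge e^{-A}}R_+(Y)\big]\le CA\sqrt\eps.
\]
By~\eqref{eq:sync2} and Lemma~\ref{lem:loc}, it follows that $\bP(\alpha\ge e^{-A})\le CA\sqrt\eps$.

\medskip\noindent\textit{Step 3: coupling from any initial state.}\\
Since $r\ge m$, \eqref{eq:dom} applies on $I_+$. For every $x$, an independent path of law $\mu_x$ therefore avoids $X$ on $I_+$ with conditional probability at most $e^{2H_0}\alpha$. Merging the two paths when they first meet, we get
\[
\tfrac12\|K_{0,T}(x,\cdot)-\pi_T\|_1\le\bE\big(\min\{1,e^{2H_0}\alpha\}\mid\cF\big).
\]
The right-hand side does not depend on $x$. Hence
\[
\bE\,\vartheta(K_{0,T})\le2\big(CA\sqrt\eps+\bP(4H_0>A)+e^{-A/2}\big).
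\]
By~\eqref{eq:Ht}, this is at most $1/2$ if $A=C_3M$ and $\eps=(C_4M)^{-2}$, with $C_3$ and then $C_4$ large enough. For this choice, $k$ and $\log L$ are at most $C\log M$, and $n\le C\sqrt{\log(NM)}$. Finally, \eqref{eq:red} gives
\[
\tau\le2T=4L^{5(kn+1)}\le\exp\Big(C\sqrt{\log(NM)}\,(\log M)^2\Big).
\]
Theorem~\ref{thm:main} is proved.

\section{Proof of Proposition~\ref{prop:poly}}
\label{sec:pf-poly}

We use the reduction and the marks of Subsection~\ref{sec:red}, now with $T=m+r$, $r\ge16$ and $\theta=r^{-1/2}$. Let $Z$ be the normalizing constant of $\mu_{x_0}$. Let $\alpha$ be the quenched probability that two independent paths of law $\mu_{x_0}$ do not meet during $(m,T]$. By~\eqref{eq:dom} and coupling,
\begin{equation}\label{eq:coup}
\vartheta(K_{0,T})\le e^{4H_0}\alpha.
\end{equation}
Until the last paragraph, all expectations are conditional on $\cF_m$.

\medskip\noindent\textit{Step 1: an inequality for disjoint paths.}\\
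We claim that
\begin{equation}\label{eq:BK}
\bE[(Z^2\alpha)^\theta]\le(\bE Z^\theta)^2.
\end{equation}
This is an analogue for concave functions of the van den Berg--Kesten inequality~\cite{BK85}; see~\cite{GHZ} for other versions in integrable polymer models.

The quantity $Z^2\alpha$ is a sum over pairs of paths which are disjoint on $(m,T]$. One site at a time, replace the weight $w=e^{\omega(t,x)}$, $t>m$, used by the second path by an independent copy $w'$. The sum changes from $A_0+(A_1+A_2)w$ to $A_0+A_1w+A_2w'$, where the $A_i\ge0$ do not depend on $w,w'$. The new value is a convex combination of two variables with the same law as the old one. By concavity, its moment of order $\theta$ is at least as large. After all replacements, the sum is at most the product of two independent copies of $Z$. This proves~\eqref{eq:BK}.

\medskip\noindent\textit{Step 2: fluctuations of $Z^\theta$.}\\
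The sum $\Xi=\sum_{m<t\le T}\sum_xb(t,x)f'(\omega(t,x))$ is centered, with variance at most $CNr$. Integrating by parts,
\[
-\bE(Z^\theta\Xi)=\theta\sum_{m<t\le T}\sum_x\bE\big[Z^\theta\pi_t(x)f_t(x)\big]\ge c\,\theta r\,\bE Z^\theta.
\]
The inequality holds because changing $\omega(t,x)$ from $0$ to $y$ multiplies $Z^\theta\pi_t(x)$ by a factor between $e^{-2|y|}$ and $e^{2|y|}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:var}
\operatorname{Var}(Z^\theta)\ge\frac cN(\bE Z^\theta)^2.
\end{equation}

Let $Z^{(t)}$ be the value of $Z$ when $\omega(t,\cdot)$ is set to $0$, and let $\xi_t=\log(Z/Z^{(t)})$. By Jensen's inequality, the mean of $e^{\pm2\xi_t}$ given the environment at all other times is at most $\bE e^{\pm2\omega}$. The martingale increments of $\log Z$ are $\bE(\xi_t\mid\cF_t)-\bE(\xi_t\mid\cF_{t-1})$, so they have uniformly bounded conditional exponential moments of order $2$. It follows that $\bE e^{\lambda(\log Z-\bE\log Z)}\le e^{C\lambda^2r}$ for $|\lambda|\le1$. In particular,
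\begin{equation}\label{eq:four}
\bE Z^{4\theta}\le C(\bE Z^\theta)^4.
\end{equation}

\medskip\noindent\textit{Step 3: conclusion.}\\
For $A\ge1$, we have $1-\alpha^\theta\le\theta A+\one_{\alpha\le e^{-A}}$. By~\eqref{eq:var}, \eqref{eq:BK} and~\eqref{eq:four},
\[
\frac cN\le\frac{\bE[Z^{2\theta}(1-\alpha^\theta)]}{(\bE Z^\theta)^2}\le C\big(\theta A+\bP(\alpha\le e^{-A})^{1/2}\big).
\]
Thus $\bP(\alpha\le e^{-A}\mid\cF_m)\ge c/N^2$ if $r=\lceil CN^2A^2\rceil$ with $C$ large enough.

The variable $H_0$ is $\cF_m$-measurable, and we can choose $A=CM$ such that $\bP(4H_0\le A-1)\ge1/2$. Then~\eqref{eq:coup} gives $\bE\,\vartheta(K_{0,T})\le1-c/N^2$, and~\eqref{eq:red} yields $\tau\le CN^4M^2$.

\section{Proof of Corollary~\ref{cor:Q}}
\label{sec:pf-cor}

Fix $\gamma<\gamma'<(\log2)/\tau$. By~\eqref{eq:tau} and the Borel--Cantelli lemma, $\vartheta(K^t_{s,t})=O(e^{-\gamma't})$ almost surely. The first assertion follows from~\eqref{eq:contr}.

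Let $\rho_t=\E_{s,x}(Z_{s,t})/\E_{s,y}(Z_{s,t})$. For $u\ge t+m$, put $\psi(z)=\E_{t,z}(Z_{t,u})$. By~\eqref{eq:Ht}, $\max\psi\le e^{H_t}\min\psi$. The Markov property gives
\[
\Big|\frac{\rho_u}{\rho_t}-1\Big|=\Big|\frac{\Phi_{s,t}(\delta_x)(\psi)}{\Phi_{s,t}(\delta_y)(\psi)}-1\Big|\le e^{H_t}\vartheta(K^t_{s,t}).
\]
The $H_t$ are identically distributed and integrable, so $H_t=o(t)$ almost surely. Hence $\log\rho_t$ converges, with an error $O(e^{-\gamma t})$. We define $\eta_s(x)$ as the limit of $\rho_t$ when $y$ is a fixed reference state.

Finally, $K^T_{s,t}(x,z)$ is proportional, as a function of $z$, to $Q^\omega_{s,t}(x,z)\E_{t,z}(Z_{t,T})$. It therefore converges as $T\to\infty$. The Chapman--Kolmogorov equations and the bound~\eqref{eq:tau} pass to the limit.

\end{document}
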